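\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\calg}{\mathcal G}
\newcommand{\calc}{\mathcal C}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\uni}{{\underline i}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof that the Rauzy gasket is fractal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no Rauzy gasket has full Hausdorff dimension, using a single
inequality between positive real numbers.
\end{abstract}

\section{Introduction}

The Rauzy gasket $\calg_3$ is a projective relative of the Sierpi\'nski
triangle, which arises in the study of interval exchanges, of episturmian
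words and of plane sections of periodic surfaces (see \cite{AS,DD}). For each
$d\geq3$ it has an analogue $\calg_d$ in the simplex of dimension $d-1$.

Answering a question of Arnoux, Avila, Hubert and Skripchenko \cite{AHS}
proved that $\dim_H(\calg_3)<2$. Fougeron \cite{fou} obtained
$\dim_H(\calg_d)<d-1$ for all $d\geq 3$ by thermodynamic formalism, and
Pollicott and Sewell \cite{PS} then found an elementary proof. This note gives
a simpler one, which also yields an explicit gap.

\begin{thm}\label{main}
For every $d\geq3$,
\[
   \dim_H(\calg_d)\leq d-1-\frac1{d(d-1)}<d-1 .
\]
\end{thm}

As in \cite{PS}, we cover the simplices of the $n$th level of the construction
by small balls, and then have to bound a sum involving their volumes. In
\cite{PS} this is done by sorting words according to their first run of equal
letters, deriving a renewal inequality, solving extremal problems for its
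coefficients, and estimating the resulting series numerically. We replace all
of these steps by one observation: if the volume of each simplex is weighted
by a suitable power of the norm of its matrix, then \emph{a simplex weighs at
least as much as its $d$ children together}. We check this by following the
column sums of the matrices, a device from Rauzy induction \cite{K,AGY} which
is also used in \cite{AHS,fou}.

Sharper results are known by longer arguments. The dimension of $\calg_3$
equals its affinity dimension \cite{J,JLPX} and is at least $3/2$ \cite{JLPX}.
Upper bounds resting on numerical computation include $1.825$ \cite{fou} and
$1.7415$ \cite{PS2}; see \cite{DL} for more recent computations. For $d\geq4$
the estimates in \cite{fou} are also stronger than ours.

Section 2 fixes the notation. Sections 3 and 4 contain two simple geometric
facts, section 5 contains the key inequality, and section 6 puts them
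together. The appendix, which is not needed for Theorem \ref{main}, shows that
a few more lines give $\dim_H(\calg_3)\leq7/4$.

\section{Definition of $\calg_d$}

Fix $d\geq3$, and let $e_1,\dots,e_d$ be the standard basis of $\RR^d$. Put
\[
   H=\{x\in\RR^d: x_1+\dots+x_d=1\},\qquad \De=H\cap[0,1]^d .
\]
Distances are measured in the norm $\|x\|=\sum_k|x_k|$, a \emph{ball} is an
open ball of $H$, and $\vol$ is Lebesgue measure on $H$, scaled so that
$\vol(\De)=1$. Constants implied by $\lesssim$ depend on $d$ alone.

\begin{defn}[\cite{AS}]
For $1\leq j\leq d$, let $M_j$ be the matrix given by
\[
   M_je_j=e_j,\qquad M_je_k=e_k+e_j\quad(k\neq j),
\]
and let $T_j:\De\to\De$ be the map $T_j(x)=M_jx/\|M_jx\|$. The Rauzy gasket
$\calg_d$ is the non-empty compact subset of $\De$ satisfying
$\calg_d=\bigcup_jT_j(\calg_d)$.
\end{defn}

\begin{notation}
For a word $\uni=(i_1,\dots,i_n)\in\{1,\dots,d\}^n$, of length $|\uni|=n\geq0$,
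\begin{itemize}
\item $M_\uni=M_{i_1}\cdots M_{i_n}$ and
      $\De_\uni=T_{i_1}\circ\dots\circ T_{i_n}(\De)$;
\item $q_k=q_k(\uni)=\|M_\uni e_k\|\geq1$ is the $k$th column sum of $M_\uni$;
\item $Q_\uni=q_1+\dots+q_d$ is the sum of all the entries of $M_\uni$.
\end{itemize}
\end{notation}

All that we use about the gasket is that
$\calg_d\subset\bigcup_{|\uni|=n}\De_\uni$ for every $n$. Appending a letter
$j$ to $\uni$ adds the $j$th column of $M_\uni$ to each of the others, so
\begin{equation}\label{step}
   q_j(\uni j)=q_j,\qquad q_k(\uni j)=q_j+q_k\quad(k\neq j),\qquad
   Q_{\uni j}=Q_\uni+(d-1)q_j .
\end{equation}
In particular, $Q_\uni\geq|\uni|$.

\section{Covering lemma}

We build our covers with the usual packing argument.

\begin{lem}\label{cover}
If a convex set $K\subset\De$ contains a ball $B$ of radius $r$, then $K$ can
be covered by $N\lesssim\vol(K)\,r^{1-d}$ balls of radius $2r$.
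\end{lem}

\begin{proof}
Let $x_1,\dots,x_N\in K$ be at mutual distances at least $2r$. The balls
$\frac12(x_m+B)$ have radius $r/2$, are disjoint, and lie in $K$ by convexity.
Hence $Nr^{d-1}\lesssim\vol(K)$. When $N$ is as large as possible, the balls
of radius $2r$ about the points $x_m$ cover $K$.
\end{proof}

\section{Volume formula}

The volume and the radius needed in Lemma \ref{cover} can both be read from
the column sums. The formula for the volume is classical (see \cite{V}, and
\cite[Lemma 4.1]{PS}); we include its proof.

\begin{lem}\label{volume}
The set $\De_\uni$ is a simplex with $\vol(\De_\uni)=(q_1\cdots q_d)^{-1}$, and
it contains a ball of radius $r_\uni=1/(dQ_\uni^d)$.
\end{lem}

\begin{proof}
The set $\De_\uni$ is the intersection of $H$ with the cone spanned by the
columns of $M_\uni$. Thus $\De_\uni=V\De$, where
$V=M_\uni\diag(q_1,\dots,q_d)^{-1}$. The columns of $V$ sum to one, so $VH=H$.
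The pyramids with apex $0$ over $\De$ and $V\De$ have the same height, so
their bases are in the ratio of their volumes. As $\det M_j=1$ for all $j$,
this gives $\vol(\De_\uni)=\det V=(q_1\cdots q_d)^{-1}$.

The modulus of a determinant is at most the product of the norms of its
columns, so all minors of $V$ lie in $[-1,1]$. By Cramer's rule, the entries
of $V^{-1}$ have modulus at most $q_1\cdots q_d\leq Q_\uni^d$. Let
$c=(\frac1d,\dots,\frac1d)$. If $x\in H$ and $\|x-Vc\|<r_\uni$, then the point
$V^{-1}x\in H$ differs from $c$ by less than $1/d$ in each coordinate.
Therefore $V^{-1}x\in\De$, that is, $x\in\De_\uni$.
\end{proof}

\section{Weighted volumes}

The next lemma is the heart of the proof. It fails for $d=2$, when the gasket
is a whole segment.

\begin{lem}\label{key}
Let $d\geq3$, and let $q_1,\dots,q_d$ be any positive numbers, with sum $Q$.
Then
\[
   F(q_1,\dots,q_d):=
   \sum_{j=1}^d\Big(1+\frac{q_j}Q\Big)\prod_{k\neq j}\frac{q_k}{q_j+q_k}\leq1 .
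\]
\end{lem}

\begin{proof}
We use induction on $d$. For three numbers $a,b,c$ there is equality. Indeed,
over the common denominator $(a+b)(b+c)(c+a)$, the term belonging to $a$ has
numerator $bc(b+c)+abc\,(b+c)/Q$. Adding the three terms gives
\[
   F(a,b,c)=\frac{bc(b+c)+ca(c+a)+ab(a+b)+2abc}{(a+b)(b+c)(c+a)}=1 .
\]

Now let $d\geq4$ and assume, by symmetry, that $q_1$ is the smallest of the
numbers. For $j<d$, we obtain the $j$th term of $F(q_1,\dots,q_d)$ from that of
$F(q_1,\dots,q_{d-1})$ by increasing $Q$, which makes it smaller, and then
multiplying by $q_d/(q_j+q_d)\leq q_d/(q_1+q_d)$. In the term $j=d$, we discard
the factors with $k\geq3$ and use $Q\geq q_2$, to bound it by
\[
   \Big(1+\frac{q_d}{q_2}\Big)\frac{q_2}{q_2+q_d}\cdot\frac{q_1}{q_1+q_d}
   =\frac{q_1}{q_1+q_d}.
\]
Altogether,
\[
   F(q_1,\dots,q_d)
   \leq\frac{q_d}{q_1+q_d}\,F(q_1,\dots,q_{d-1})+\frac{q_1}{q_1+q_d}\leq1 .
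   \qedhere
\]
\end{proof}

The products in Lemma \ref{key} are the proportions of $\De_\uni$ occupied by
its children $\De_{\uni j}$. The spare factors $1+q_j/Q$ pay for the growth of
$Q_\uni$, as follows.

\begin{lem}\label{monotone}
The sequence
$\displaystyle Y_n=\sum_{|\uni|=n}\vol(\De_\uni)\,Q_\uni^{1/(d-1)}$
is non-increasing.
\end{lem}

\begin{proof}
By \eqref{step}, Lemma \ref{volume} and Bernoulli's inequality,
\[
   \frac{\vol(\De_{\uni j})}{\vol(\De_\uni)}=\prod_{k\neq j}\frac{q_k}{q_j+q_k}
   \qquad\text{and}\qquad
   \frac{Q_{\uni j}}{Q_\uni}=1+(d-1)\frac{q_j}{Q_\uni}
   \leq\Big(1+\frac{q_j}{Q_\uni}\Big)^{d-1}.
\]
Lemma \ref{key} therefore gives
\[
   \sum_{j=1}^d\vol(\De_{\uni j})\,Q_{\uni j}^{1/(d-1)}
   \leq\vol(\De_\uni)\,Q_\uni^{1/(d-1)},
\]
and we sum this over $|\uni|=n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $\eps=1/(d(d-1))$ and $s=d-1-\eps$, so that
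$r_\uni^{-\eps}=d^\eps Q_\uni^{1/(d-1)}$. Given $n\geq1$, apply Lemma
\ref{cover} to each $\De_\uni$ with $|\uni|=n$, taking $r=r_\uni$. This
produces a cover $\calc_n$ of $\calg_d$ by balls of diameters
$4r_\uni\leq4/n$. By Lemma \ref{monotone},
\[
   \sum_{S\in\calc_n}\diam(S)^s
   \lesssim\sum_{|\uni|=n}\vol(\De_\uni)\,r_\uni^{1-d}\,r_\uni^{s}
   =\sum_{|\uni|=n}\vol(\De_\uni)\,r_\uni^{-\eps}
   =d^\eps Y_n\leq d^\eps Y_0 .
\]
Letting $n\to\infty$ shows that $\calg_d$ has finite $s$-dimensional Hausdorff
measure, and so $\dim_H(\calg_d)\leq s$. \qed

\appendix
\section{A sharper bound}

Cramer's rule is wasteful in Lemma \ref{volume}, and a direct estimate of
$V^{-1}$ improves the gap. For $d=3$, the passage from norms to dimension made
here corresponds to the known bound $\dim_H(\calg_3)\leq(1+\beta)/2$, where
$\beta$ is the norm exponent of the matrices $M_\uni$ (see \cite[\S8]{DL}).

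\begin{thm}
For every $d\geq3$, we have $\dim_H(\calg_d)\leq d-1-\frac1{2(d-1)}$. In
particular, $\dim_H(\calg_3)\leq7/4$.
\end{thm}

\begin{proof}
Let $a_l$ be the largest modulus of an entry in the $l$th row of
$M_\uni^{-1}$. We claim that
\[
   \sum_{l\neq k}a_l\leq(d-1)q_k\qquad(1\leq k\leq d).
\]
For the empty word this is an equality. Appending $j$ to $\uni$ multiplies
$M_\uni^{-1}$ on the left by $M_j^{-1}$, which subtracts all the other rows
from the $j$th. So only $a_j$ changes, and it grows by at most
$\sum_{l\neq j}a_l\leq(d-1)q_j$. For $k=j$, neither side of the claim changes.
For $k\neq j$, the right side grows by exactly $(d-1)q_j$, by \eqref{step}.
The claim follows by induction.

Summing over $k$ gives $\sum_la_l\leq Q_\uni$, so the entries of
$V^{-1}=\diag(q_1,\dots,q_d)M_\uni^{-1}$ have modulus at most $Q_\uni^2$. The
proof of Lemma \ref{volume} now allows $r_\uni=1/(dQ_\uni^2)$. With
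$\eps=1/(2(d-1))$ we again have $r_\uni^{-\eps}=d^\eps Q_\uni^{1/(d-1)}$, and
the rest of section 6 applies unchanged.
\end{proof}

\end{document}
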